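\documentclass{article}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{definition}{Definition}
\DeclareMathOperator{\Var}{Var}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\gJ}{\mathrel{\mathcal{J}}}
\newcommand{\gL}{\mathrel{\mathcal{L}}}
\newcommand{\gR}{\mathrel{\mathcal{R}}}
\newcommand{\gH}{\mathrel{\mathcal{H}}}
\begin{document}
\title{ON THE FORBIDDEN DIVISORS AND THE COVERS OF REES---SUSHKEVICH VARIETIES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $RS_n$ be the variety generated by the completely 0-simple semigroups over groups of exponent dividing $n$. We characterize the individual members of $RS_n$ by an explicit irredundant list of finite forbidden divisors. We also find all minimal non-Rees---Sushkevich varieties and all covers of $RS_n$. The last result solves a problem of Kublanovsky.
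\end{abstract}

\section{Introduction.}

Completely 0-simple semigroups occur as the regular principal factors of every periodic semigroup, and the varieties they generate have been much studied. Hall, Kublanovsky, Margolis, Sapir and Trotter \cite{Hall} proved that the variety $RS_n$ generated by the completely 0-simple semigroups over groups of exponent dividing $n$ is defined by the identities
\begin{align}
\label{1} & x^{2}=x^{n+2},\\
\label{2} & xyx=(xy)^{n+1}x,\\
\label{3} & (xhz)^nxyz=xyz(xhz)^n
\end{align}
(see also \cite{Mash}). The subvarieties of the varieties $RS_n$ are called \emph{Rees---Sushkevich varieties}.

Kublanovsky \cite[Theorem 1]{Kub} recognized these varieties by the absence of certain finite semigroups, the indicator Burnside semigroups: twelve single semigroups and one infinite series. Bakulin \cite{Bak} described the identities of these semigroups, obtained a polynomial recognition algorithm, and noticed that one semigroup can be dropped from the list.

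Kublanovsky's theorem concerns whole varieties. If a semigroup $S$ violates \eqref{1}--\eqref{3} for every $n$, the theorem finds an obstruction in some direct power of $S$, but $S$ itself need not have any indicator Burnside semigroup as a divisor. We remove direct products from the theorem, and we determine the smallest possible lists both for single semigroups and for varieties.

For an element $x$ of a periodic semigroup, $x^\omega$ is the idempotent power of $x$, and $x^{\omega+k}=x^\omega x^k$.

\begin{definition}
An RS-semigroup is a periodic semigroup satisfying
\begin{align}
\label{1w}\tag{1$'$} & x^{2}=x^{\omega+2},\\
\label{2w}\tag{2$'$} & xyx=(xy)^{\omega+1}x,\\
\label{3w}\tag{3$'$} & (xhz)^\omega xyz=xyz(xhz)^\omega .
\end{align}
\end{definition}

The members of $RS_n$ are exactly the RS-semigroups whose subgroups have exponent dividing $n$. A variety is a Rees---Sushkevich variety exactly when it consists of RS-semigroups (Proposition \ref{p1}).

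Let $\FF$ be the following list of finite semigroups.
\begin{enumerate}
\item $N_3=\langle a\mid a^3=0\rangle$.
\item The monoid $N_2^1=\{1,a,0\}$ with $a^2=0$.
\item $B=\langle a,b\mid a^2=b^2=0;\ aba=bab\rangle$ and $B^*=\langle a,b\mid a^2=b^2=bab=0\rangle$.
\item $C_\lambda=\langle a,b\mid a^2=a^3;\ ab=b;\ ba^2=b^2=0\rangle$ and its dual $C_\rho$.
\item The two-element left zero semigroup with identity adjoined, $L_2^1$, and its dual $R_2^1$.
\item $P_\lambda=\langle a,b\mid ba=b^2=b;\ a^2b=a^3=a^2\rangle$ and its dual $P_\rho$.
\item For $E\subseteq\{b,c\}$, the semigroup
\[
W_\lambda(E)=\langle a,b,c\mid a^2=0;\ sat=s;\ st=s\ (t\in E);\ st=0\ (t\notin E)\rangle,
\]
where $s,t$ range over $\{b,c\}$, and its dual $W_\rho(E)$. Up to isomorphism only $|E|$ matters. We write $W_\lambda$, $W_\rho$ when $E=\emptyset$.
\item The semigroups $K(G,U)$ for reduced pairs $(G,U)$. For a finite cyclic group $G$ and a nonempty set $U\subseteq G$, the semigroup $K(G,U)$ is generated by $G$ and two elements $a,d$, subject to
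\[
a^2=0;\quad gah=0\ (g,h\in G);\quad aga=d\ (g\in U);\quad aga=0\ (g\in G\setminus U).
\]
The pair $(G,U)$ is \emph{reduced} if every element of $U$ generates $G$, and $gU\ne U$ for all $g\neq1$ in $G$.
\end{enumerate}
Items 1--7 comprise sixteen semigroups, each with at most ten elements, and $|K(G,U)|=3|G|+3$. We put $D_m=K(Z_m,\{g\})$, where $g$ generates the cyclic group $Z_m$ of order $m$.

The semigroups $N_3$, $B$, $C_\lambda$, $C_\rho$, $L_2^1$, $R_2^1$ are taken from \cite{Kub}. Our $N_2^1$, $P_\lambda$, $W_\lambda$, $D_m$ are homomorphic images of the semigroups called $A$, $F_\lambda$, $W_\lambda$, $K_m$ there. The semigroups $B^*$, $W_\lambda(E)$, $W_\rho(E)$ with $E\neq\emptyset$, and $K(G,U)$ with $|U|>1$ do not appear in \cite{Kub}.

\begin{theorem}\label{t1}
An arbitrary semigroup is an RS-semigroup if and only if it has no divisor in $\FF$. Moreover, all proper divisors of the members of $\FF$ are RS-semigroups. Hence every list of forbidden divisors for RS-semigroups contains $\FF$, up to isomorphism.
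\end{theorem}

Let $Q_n$ be the set containing, for each prime $p$, the least power of $p$ that does not divide $n$. A periodic group has exponent dividing $n$ if and only if it has no divisor $Z_q$ with $q\in Q_n$. So Theorem \ref{t1} has the following consequences.

\begin{corollary}\label{c1}
A semigroup belongs to $RS_n$ if and only if it has no divisor among the sixteen semigroups of items 1--7, the semigroups of item 8 with $|G|$ dividing $n$, and the groups $Z_q$ with $q\in Q_n$. None of these can be omitted.
\end{corollary}

\begin{corollary}\label{c2}
If a semigroup satisfies \eqref{1} and is not in $RS_n$, then it has a divisor outside $RS_n$ with at most $\max(10,3n+3)$ elements. This bound is sharp for every $n$.
\end{corollary}

For varieties we obtain the irredundant form of Kublanovsky's theorem.

\begin{theorem}\label{t2}
A semigroup variety is a Rees---Sushkevich variety if and only if it contains none of the semigroups
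\[
N_3,\ N_2^1,\ B,\ C_\lambda,\ C_\rho,\ L_2^1,\ R_2^1,\ P_\lambda,\ P_\rho,\ W_\lambda,\ W_\rho,\ D_m\ (m\ge1\text{ squarefree}).
\]
These semigroups generate pairwise incomparable varieties, which are therefore precisely the minimal non-Rees---Sushkevich varieties. Exactly $10+2^r$ of them satisfy \eqref{1}, where $r$ is the number of distinct primes dividing $n$.
\end{theorem}

In \cite[Problem 2.3]{Note} Kublanovsky asks for the covers of $RS_n$, both in the lattice of all semigroup varieties and in the lattice of varieties satisfying \eqref{1}. It is noted there that the number of covers in the second lattice is finite. We answer both parts.

\begin{theorem}\label{t3}
The covers of $RS_n$ in the lattice of all semigroup varieties are precisely the varieties $RS_n\vee\Var(F)$, where $F$ is one of
\[
N_3,\quad B,\quad W_\lambda,\quad W_\rho,\quad Z_q\ (q\in Q_n).
\]
They are pairwise distinct, and every variety properly containing $RS_n$ contains one of them. In the lattice of varieties satisfying \eqref{1}, the variety $RS_n$ has exactly three covers, given by $B$, $W_\lambda$ and $W_\rho$.
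\end{theorem}

To describe the identities of the covers we need the identity
\begin{equation}\label{4}
t(xhz)^nxyz=txyz(xhz)^n
\end{equation}
and the words
\[
w_k=t_0\,r_0s_0\,t_1\prod_{i=1}^k\bigl(r_is_{i-1}\,t_{2i}\,r_is_i\,t_{2i+1}\bigr)\qquad(k\geq0).
\]
Here $r_0$ and $s_k$ both stand for $x$, and all other letters are new and distinct.

\begin{theorem}\label{t4}
\leavevmode
\begin{enumerate}
\item $RS_n\vee\Var(N_3)$ is defined by \eqref{2}, \eqref{3}, $x^2y=x^{n+2}y$ and $yx^2=yx^{n+2}$.
\item $RS_n\vee\Var(B)$ is defined by \eqref{1}, \eqref{3} and
\[
txyx=t(xy)^{n+1}x,\qquad xyxt=(xy)^{n+1}xt,\qquad xytx=(xyt)^{n+1}x.
\]
\item $RS_n\vee\Var(W_\lambda)$ is defined by \eqref{1}, \eqref{2}, \eqref{4}, the identity obtained from \eqref{3} by $x\mapsto xt$, and the identities obtained from \eqref{3} by $h\mapsto w_k$ $(k\ge0)$. The dual system defines $RS_n\vee\Var(W_\rho)$.
\item The varieties in 1 and 2 are the only finitely based covers of $RS_n$.
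\end{enumerate}
\end{theorem}

The identities of $RS_n\vee\Var(Z_q)$ are those identities of $RS_n$ in which every letter occurs equally often modulo $q$ on the two sides. We do not give a smaller basis for these covers. The absence of a finite basis for joins of this kind goes back to Volkov \cite{Volkov} (see \cite{LV} for $n=1$), and we include a direct argument only for completeness.

The proofs do not use the results of \cite{Kub}. That paper examines the identities which fail in each forbidden semigroup. We work with elements and Green's relations, in the tradition of the forbidden divisor theorems of Shevrin \cite{Shevrin}.

\section{Notation and terminology}

For basic notions see \cite{CP}. A \emph{divisor} of $S$ is a homomorphic image of a subsemigroup of $S$. It is \emph{proper} if it is not isomorphic to $S$. We write $\Var(S)$ for the variety generated by $S$, and $H_s$ for the $\mathcal H$-class of $s$. An element $p$ \emph{lies above} $z$ in $S$ if $z\in S^1pS^1$.

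We use the following standard facts about periodic semigroups without further comment. The relations $\mathcal J$ and $\mathcal D$ coincide, so a $\mathcal J$-class containing a regular element consists of regular elements. If $st\gJ s$ then $st\gR s$, and if $st\gJ t$ then $st\gL t$. A \emph{Clifford semigroup} is a semilattice of groups; its idempotents are central.

As usual,
\begin{align*}
B_2&=\langle p,q\mid pqp=p;\ qpq=q;\ p^2=q^2=0\rangle,\\
A_2&=\langle p,q\mid pqp=p;\ qpq=q;\ p^2=p;\ q^2=0\rangle.
\end{align*}
Both semigroups lie in every $RS_n$, and it is well known that $B_2\in\Var(A_2)$.

Consider two mutually dual conditions on a semigroup $S$:
\begin{description}
\item[(L)] if $a\in S$ and idempotents $e,f\in aS$ satisfy $ef=e$, $fe=f$, then $e=f$;
\item[(R)] if $a\in S$ and idempotents $e,f\in Sa$ satisfy $ef=f$, $fe=e$, then $e=f$.
\end{description}
A pair $(x,y)$ of elements of a periodic semigroup is \emph{bad} if $xyx\neq(xy)^{\omega+1}x$.

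Two words are \emph{similar} if they have the same first letter, the same last letter and the same set of factors of length 2. The bipartite graph $\Gamma(u)$ of a word $u$ has two vertices $s^-,s^+$ for each letter $s$ of $u$, and an edge joining $r^+$ to $s^-$ whenever $rs$ is a factor of $u$. A \emph{deduction} from a set of identities is a sequence of steps $p\varphi(u)r\to p\varphi(v)r$, where $u=v$ or $v=u$ is in the set, $\varphi$ is a substitution, and the words $p,r$ may be empty.

The elements of the semigroups in $\FF$ are read off from the presentations. Both $B$ and $B^*$ consist of $a,b,ab,ba,aba,0$. Further,
\begin{gather*}
C_\lambda=\{a,a^2,b,ba,0\},\qquad P_\lambda=\{a,a^2,b,ab\},\\
K(G,U)=G\cup aG\cup Ga\cup\{a,d,0\}.
\end{gather*}
In $K(G,U)$ the element $d$ annihilates everything, and $xyx\ne0$ only if $x,y\in G$, or $x=a$ and $y\in U$.

A word over $\{a,b,c\}$ is nonzero in $W_\lambda(E)$ exactly when it is \emph{admissible}, that is, has no factor $a^2$ and no factor $st$ with $s,t\in\{b,c\}$, $t\notin E$. An admissible word other than $a$ has the normal form $a^isa^j$. Here $s$ is its first letter from $\{b,c\}$, and $i,j\in\{0,1\}$ record whether it begins or ends with $a$. Thus $|W_\lambda(E)|=10$.

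In some of these semigroups we \emph{mark} one element. In the last row of the table $b$ is a generator of $G$.
\begin{center}
\begin{tabular}{l|c|l}
semigroup & marked element & words representing it\\ \hline
$B$ & $aba$ & $aba$, $bab$\\
$B^*$ & $aba$ & $aba$\\
$C_\lambda$ & $ba$ & $a^kba$, $k\ge0$\\
$P_\lambda$ & $ab$ & all words beginning with $ab$\\
$W_\lambda(E)$ & $ab$ & admissible words with normal form $ab$\\
$K(G,U)$ & $d$ & $ab^ka$ with $k\geq1$, $b^k\in U$
\end{tabular}
\end{center}
The words in the last column are also called \emph{marked}.

\section{Auxiliary statements}

\begin{proposition}\label{p1}
A semigroup belongs to $RS_n$ if and only if it is an RS-semigroup whose subgroups have exponent dividing $n$. A variety is a Rees---Sushkevich variety if and only if it consists of RS-semigroups.
\end{proposition}
\begin{proof}
Both conditions in the first assertion imply \eqref{1}, and hence $x^\omega=x^{2n}$. Under \eqref{1}, the identities \eqref{2} and \eqref{2w} are equivalent. The identity \eqref{2} gives $(xhz)^nx=(xhz)^{2n}x$ and $z(xhz)^n=z(xhz)^{2n}$, and so makes \eqref{3} equivalent to \eqref{3w}.

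If a variety consists of RS-semigroups, then \eqref{1w}, applied to its free monogenic semigroup, yields \eqref{1} for some $n$. So the second assertion follows from the first.
\end{proof}

\begin{proposition}\label{p2}
Each of \eqref{3} and \eqref{3w} implies {\rm(L)} and {\rm(R)}, and \eqref{4} implies {\rm(R)}. Conversely, a periodic semigroup satisfying \eqref{2w}, {\rm(L)} and {\rm(R)} satisfies \eqref{3w}.
\end{proposition}
\begin{proof}
Let $e=ap$ and $f=aq$ be as in (L). For $x=a$, $h=p$, $y=q$, $z=e$ we have $xhz=e$ and $xyz=f$. Thus \eqref{3} or \eqref{3w} gives $ef=fe$, that is, $e=f$. If $e=pa$ and $f=qa$ are as in (R), take $t=x=e$, $h=p$, $y=q$, $z=a$. Then each of \eqref{3}, \eqref{3w}, \eqref{4} reads $f=e$.

For the converse, fix $x,z\in S$ and let $u_1,u_2\in xSz$, with $u_2=xqz$. Applying \eqref{2w} to $z(xq)z$ gives $u_1u_2=u_1u_2^{\omega+1}\in u_1u_2xS$. Since $u_1u_2\in xS$, it also gives $u_1u_2x=(u_1u_2)^{\omega+1}x$. Hence $u_1u_2=(u_1u_2)^{\omega+1}$.

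Now let $e=(xhz)^\omega$, $u=xyz$ and $g=(eu)^\omega$. Then $eg=g$, so $g$ and $ge$ are idempotents in $Sz$ with $g\cdot ge=ge$ and $ge\cdot g=g$. By (R), $g=ge$. Therefore $eu=eug=euge=eue$. Dually $ue=eue$, and so $eu=ue$.
\end{proof}

The next statement is the usual syntactic semigroup argument, applied to our list.

\begin{proposition}\label{p3}
Let $F$ be a semigroup from the table in Section 2; if $F=K(G,U)$, assume that $gU\ne U$ for $g\neq1$. Let $X$ be its generating alphabet, and let $\varphi:X^+\to S$ be a homomorphism under which no marked word has the same image as an unmarked word. Then $F$ is a divisor of $S$.

Moreover, every nontrivial congruence on such a semigroup $K(G,U)$ identifies $d$ with $0$.
\end{proposition}
\begin{proof}
Call $(r,s)\in F^1\times F^1$ a \emph{context} of $p\in F$ if $rps$ is the marked element. If $\varphi(v)=\varphi(w)$, then by hypothesis the elements of $F$ represented by $v$ and $w$ have the same contexts. So it suffices to show that an element is determined by its contexts; then $\varphi(X^+)$ maps onto $F$.

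In $B$ and $B^*$, the pairs $(1,1)$, $(1,a)$, $(a,1)$, $(a,a)$, $(1,ba)$ separate all elements. In $C_\lambda$ use $(1,1)$, $(1,a)$, $(b,1)$, $(1,ba)$. In $P_\lambda$ use $(1,1)$, $(a,1)$, $(1,b)$.

In $W_\lambda(E)$ only $0$ has no context. Hence the contexts of $p$ determine whether $p=0$, whether $ap=0$ and whether $pa=0$. It remains to separate the elements within the sets
\[
\{b,c\},\qquad\{ab,ac\},\qquad\{ba,ca\},\qquad\{a,aba,aca\}.
\]
For the first three use $(a,1)$, $(1,1)$ and $(a,b)$ respectively. For the last use $(1,b)$ and $(1,c)$.

In $K(G,U)$ only $0$ has no context, and only $d$ has the context $(1,1)$. All contexts $(r,s)$ of an element of $aG$ have $r=1\ne s$, those of an element of $Ga$ have $r\neq1=s$, and those of an element of $G$ have $r\ne1\neq s$. (Here $1$ is the adjoined identity.) The element $a$ has contexts of both the first and the second kind. Finally, for $g,h\in G$, each of the products $ag\cdot ha$, $ah\cdot ga$, $a\cdot g\cdot ha$ equals $d$ exactly when $h\in g^{-1}U$, and the set $g^{-1}U$ determines $g$.

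It follows that a nontrivial congruence on $K(G,U)$ identifies $d$ with some $p\ne d$. If $p\neq0$, take a context $(r,s)\ne(1,1)$ of $p$. Then $d=rps$ is congruent to $rds=0$.
\end{proof}

In Lemmas \ref{l1}--\ref{l5}, \emph{$S$ is a semigroup with no divisor in $\FF$}. This hypothesis is self-dual and passes to subsemigroups. The first lemma is folklore.

\begin{lemma}\label{l1}
$S$ is periodic and satisfies \eqref{1w}, and $eSe$ is a Clifford semigroup for every idempotent $e$.
\end{lemma}
\begin{proof}
If $x^2\notin\{x^k\mid k\ge3\}$, then $N_3$ is a Rees quotient of $\langle x\rangle$. This proves the first two claims. If $p\in eSe$ is not a group element, then the quotient of $\langle p\rangle\cup\{e\}$ by the ideal $\{p^k\mid k\ge2\}$ is $N_2^1$. So $eSe$ is a union of groups, and hence a semilattice of completely simple semigroups. A two-element left or right zero subsemigroup of $eSe$ would form $L_2^1$ or $R_2^1$ together with $e$. Thus all the completely simple components are groups.
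\end{proof}

\begin{lemma}\label{l2}
If $v\in aS$ is regular and $av\gJ v$, then $a^\omega v=v$.
\end{lemma}
\begin{proof}
Put $e=a^\omega$ and write $v=aw$. Since $e\gH a^2$, we have $ew\gL a^2w\gJ v$. So $ew$ is $\mathcal R$-related to an idempotent $f_0$. Then $ef_0=f_0$, and $f=f_0e$ is an idempotent of $eSe$ with $f\gR ew$. Write $f=ewt$ with $t=tf$, and put $u=wt$. Then
\[
eu=f,\qquad uf=u,\qquad fu=feu=f.
\]
The element $ae$ is a unit of the Clifford monoid $eSe$, so $af=fa\in H_f$. Hence $H_fa=H_fu=H_f$. Consider words in $a$ and $u$. Those beginning with $u$ have their values in $uH_f$, those beginning with $au$ in $auH_f$, and those beginning with $a^2$ in $eS$.

Suppose that $au\notin eS$. Then $auH_f$ does not meet $eS$. It does not meet $uH_f$, since $u=auh$ gives $au=a^2uh\in eS$. It does not contain $a$, since otherwise $a=af=fa\in eS$. By Proposition \ref{p3}, with $b\mapsto u$, the semigroup $P_\lambda$ is a divisor of $S$. This is a contradiction.

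Thus $vt=au=eau=af\gH f\gJ v$. So $v\gR vt\in eS$, and $ev=v$.
\end{proof}

\begin{lemma}\label{l3}
$S$ satisfies {\rm(L)} and {\rm(R)}.
\end{lemma}
\begin{proof}
By duality it suffices to prove (L). Let $e=ap$ and $f=aq$ be distinct idempotents with $ef=e$ and $fe=f$. Put $b=pe$ and $c=qf$. Then
\begin{equation}\label{triple}
ab=e\neq f=ac,\qquad sat=s\quad\text{for all } s,t\in\{b,c\}.
\end{equation}
In this proof $s,t$ always range over $\{b,c\}$. By \eqref{triple}, $b\gL c$, and all the elements $a^isa^j$ with $i,j\in\{0,1\}$ lie in one regular $\mathcal J$-class $J$.

We claim that $a^2s\notin J$ and $sa^2\notin J$. If $a^2s\in J$, then Lemma \ref{l2} gives $as=a^{\omega+1}s$, whence $s=sa^{\omega+1}s$ and $sa^2\in J$. So suppose that $sa^2\in J$. The dual of Lemma \ref{l2} gives $sa=sa^{\omega+1}$. Hence $s=sa^{\omega+1}t$, and so $a^2t\in J$, for both values of $t$. Put $g=a^\omega$. By Lemma \ref{l2}, $ge=e$ and $gf=f$. Then $eg$ and $fg$ are idempotents of $gSg$ with $eg\cdot fg=eg$ and $fg\cdot eg=fg$. They commute, so they are equal. Now $e=ege=fge=fe=f$, a contradiction. The claim is proved.

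Put $E=\{t\mid bt\in J\}$. Since $b\gL c$, we have $st\in J$ exactly when $t\in E$. In that case $st\gR s$ and $st\gL t\gL s$, so $H_st=H_s$ by Green's lemma. We show that a word over $\{a,b,c\}$ has its value in $H_e$ if and only if it is a marked word of $W_\lambda(E)$.
\begin{enumerate}
\item A power $a^k$ is not in the group $H_e$, because $a^ke=a^{k+1}b\notin J$.
\item An inadmissible word which is not a power of $a$ has a factor $a^2s$, $sa^2$, or $st$ with $t\notin E$. Its value is therefore strictly below $J$.
\item An admissible word with normal form $a^isa^j$ is reduced by \eqref{triple} to a word $a^ist_1\cdots t_ka^j$ with $k\geq0$ and all $t_l\in E$. So its value is in $a^iH_sa^j$, which is the $\mathcal H$-class of $a^isa^j$ by Green's lemma. If $i=0$, this class is not $H_e$, since $a\cdot sa^j\in J$ and $ae\notin J$. If $j=1$, it is not $H_e$, since $a^isa\cdot a\notin J$ and $ea\in J$. The two remaining normal forms $ab$ and $ac$ give $H_e$ and $H_f\ne H_e$.
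\end{enumerate}
By Proposition \ref{p3}, $W_\lambda(E)$ is a divisor of $S$, a contradiction.
\end{proof}

\begin{lemma}\label{l4}
Let $(x,y)$ be a bad pair in $S$, let $T=\langle x,y\rangle$ and $z=xyx$. Then no element of $Tz\cup zT$ lies above $z$ in $T$.
\end{lemma}
\begin{proof}
We work in $T$. Put $z'=(xy)^{\omega+1}x=z(yx)^\omega$. If $z'$ lay above $z$, then $z'\gR z$, and so $z=(xy)^\omega z=z'$. Thus $z'$ does not lie above $z$. By \eqref{1w}, $zy=z'y$ and $yz=yz'$, so $zy$ and $yz$ do not lie above $z$. It remains to show the same for $xz$ and $zx$. Put $e=x^\omega$. Up to duality there are two cases to exclude.
\begin{enumerate}
\item \emph{Both $xz$ and $zx$ lie above $z$.} Then $zx\gR z$, so $xzx\gR xz\gL z$. The element $xzx=x^2yx^2$ belongs to $eTe$ and is regular. Hence $z$ is regular, and Lemma \ref{l2} and its dual give $z=eze$. Thus $z=(xe)p(xe)$, where $p=eye$. Since $xe$ is a unit of the Clifford monoid $eTe$, the elements $p$ and $z$ lie in the same maximal subgroup. So does $(xe)pz=exyz$. But then $yz$ lies above $z$, a contradiction.

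\item \emph{$xz$ lies above $z$ and $zx$ does not.} Then no element of $zT$ lies above $z$. Put $u=ey$ and $P=\{x^kux\mid k\ge0\}$. Since $x^ke\gH x^2$, every element of $P$ is $\mathcal L$-related to $x^2yx=xz$, and hence to $z$. As $\mathcal L$ is a right congruence, no element of $PT$ lies above $z$. In particular, $P\cap PT=\emptyset$.

The elements $u^2$, $uxu$ and $ux^2$ belong to $uxT\subseteq PT$. So a word in $x$ and $u$ with value in $P$ has none of these three factors, and must be $x^k$, $x^ku$ or $x^kux$. The first two forms would give $x^kux\in P\cap PT$. By Proposition \ref{p3}, with $a\mapsto x$ and $b\mapsto u$, the semigroup $C_\lambda$ is a divisor of $S$, a contradiction.\qedhere
\end{enumerate}
\end{proof}

\begin{lemma}\label{l5}
$S$ satisfies \eqref{2w}.
\end{lemma}
\begin{proof}
Suppose that $(x,y)$ is a bad pair, and keep the notation of Lemma \ref{l4}. That lemma says that
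\begin{equation}\label{ann}
z\notin TzT^1\cup T^1zT.
\end{equation}
Let $w$ be any word in $x,y$ with value $z$. By \eqref{ann}, $w$ is not a proper factor of the word $xyx$, no prefix $p$ of $w$ satisfies $p\in Tp$, and no suffix $p$ satisfies $p\in pT$. In particular, by \eqref{1w}, $w$ neither begins nor ends with the square of a letter. It follows that
\begin{equation}\label{form}
w=st^ks\,w',\qquad\{s,t\}=\{x,y\},\quad k\ge1,
\end{equation}
where $w'$ may be empty. The pair $(s,t^k)$ is bad, because $st^ks\notin Tst^ks$.
\begin{enumerate}
\item \emph{The pair $(x,y)$ can be chosen with $y$ a group element.} Put $f=y^\omega$ and $G=\langle y\rangle$. Now $w$ cannot begin or end with $y$. So $w=xw_0x$, where $w_0$ begins and ends with $y$. Let $h\in fTf$ be the value of $w_0$. If $x$ occurs in $w_0$, then some element $fx^lf$ with $l\geq1$ lies above $h$ in the Clifford semigroup $fTf$. Then $fx^lh\gH h$, so $h\in Txh$ and $z=xhx\in Tz$, contrary to \eqref{ann}.

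Thus the words with value $z$ are exactly the words $xy^kx$ with $y^k\in U$, where $U=\{g\in G\mid xgx=z\}\neq\emptyset$. Let $N=\{g\in G\mid gU=U\}$. By Proposition \ref{p3}, $K(G/N,U/N)$ is a divisor of $S$.

Among all divisors of $S$ of the form $K(G',U')$, choose one with $|G'|$ least. For $g\in U'$, it has the subsemigroup $K(\langle g\rangle,U'\cap\langle g\rangle)$. It also has the quotient $K(G'/N',U'/N')$, where $N'$ is the stabilizer of $U'$. By minimality $(G',U')$ is reduced, a contradiction.

\item \emph{No bad pair has a group element as its second entry.} Then $k=1$ in \eqref{form}, by \eqref{1w}. If $s=x$, then $w'$ is empty by \eqref{ann}. So, for every bad pair $(x,y)$, a word with value $xyx$ either is the word $xyx$ or begins with $yxy$. In the latter case $(y,x)$ is bad.

If all words with value $z$ belong to $\{xyx,yxy\}$, then $B$ or $B^*$ is a divisor of $S$ by Proposition \ref{p3}. Otherwise $(y,x)$ is bad and $z\in z_1T$, where $z_1=yxy$. A word with value $z_1$ cannot begin with $xyx$, as this would give $z_1\in z_1T$, contrary to Lemma \ref{l4}. So the only such word is $yxy$, and $B^*$ is a divisor of $S$. Each alternative is a contradiction.\qedhere
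\end{enumerate}
\end{proof}

We turn to the facts needed to compare varieties. From now on $S$ is unrestricted.

\begin{lemma}\label{l6}
If $S$ is periodic and has a bad pair, then $B^*$ is a divisor of $S\times B_2$. If $S$ violates {\rm(L)}, then $W_\lambda$ is a divisor of $S\times B_2$.
\end{lemma}
\begin{proof}
Let $p,q$ be the generators of $B_2$. Given a bad pair $(x,y)$, send $a\mapsto(x,p)$ and $b\mapsto(y,q)$. A word with the same image as $aba$ must be $(ab)^ka$ with $(xy)^kx=xyx$. If $k\neq1$, then $xyx=(xy)^jxyx$ for some $j\ge1$, and the pair is not bad. So $k=1$, and Proposition \ref{p3} applies.

If (L) fails, construct $a,b,c\in S$ satisfying \eqref{triple} as before. Send the generators of $W_\lambda$ to $(a,p)$, $(b,q)$, $(c,q)$. The second coordinate of the image of a word is $pq$ exactly when the word is $as_1as_2\cdots as_k$ with all $s_i\in\{b,c\}$. The first coordinate is then $as_1$. So the words with image $(ab,pq)$ are exactly the marked ones, and Proposition \ref{p3} applies again.
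\end{proof}

\begin{lemma}\label{l7}
We have $B\in\Var(B^*)$ and $W_\lambda\in\Var(W_\lambda(E))$. If $(G,U)$ is reduced and $m$ is the product of the distinct primes dividing $|G|$, then $D_m\in\Var(K(G,U))$.
\end{lemma}
\begin{proof}
Send the generators of $B$ to $(a,b),(b,a)\in B^*\times B^*$. Only the words $aba$ and $bab$ have an image with a coordinate $aba$, so Proposition \ref{p3} applies.

The subsemigroup $\{b,ab,ba,aba,0\}$ of $W_\lambda(E)$ is isomorphic to $A_2$ or $B_2$. So $B_2\in\Var(W_\lambda(E))$. The idempotents $ab$ and $ac$ violate (L), and Lemma \ref{l6} applies.

Let $g_1,\dots,g_r$ be all the generators of $G$. Map the letters $a,b$ into $K(G,U)^r\times G$ by
\[
a\mapsto(a,\dots,a,1),\qquad b\mapsto(g_1,\dots,g_r,g_1).
\]
The image of a word has a coordinate $d$ exactly when the word is $ab^ka$ with $g_i^k\in U$ for some $i$. As $U$ is a nonempty set of generators, this means that $k$ is prime to $|G|$. That is so whenever $k\equiv1\pmod m$, and the last coordinate determines $k$ modulo $m$. Hence Proposition \ref{p3} applies to $D_m$.
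\end{proof}

Part 1 of the next lemma is well known. Part 3 is Bakulin's criterion \cite{Bak} for the semigroup $W_\lambda$ of \cite{Kub}; we check it for our quotient.

\begin{lemma}\label{l8}
\leavevmode
\begin{enumerate}
\item The two sides of an identity of $RS_n$ are similar.
\item If similar words $u,v$ have the same second letter, then $u=v$ holds in every $W_\lambda(E)$. In particular, $W_\lambda(E)$ satisfies \eqref{1}, \eqref{2} and \eqref{4} for all $n$. It also satisfies $x^2yx=xyx^2$.
\item Let $u,v$ be similar words with first letter $x$ and different second letters. Then $u=v$ holds in $W_\lambda$ if and only if $x^+$ and $x^-$ are joined by a path in $\Gamma(u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Take Rees matrix semigroups over the trivial group, with rows and columns indexed by all letters, and substitute $(s,1,s)$ for each letter $s$. The sandwich matrix without zeros detects the first and the last letter. The matrix whose only zero is at $(r,s)$ detects the factor $rs$.

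2. Under any substitution $\varphi$ into $W_\lambda(E)$, two similar words are both zero or both nonzero. A nonzero value is determined by the values of the first two letters and of the last letter. The second letter is needed only if the first one is sent to $a$. This proves the claims, since both sides of $x^2yx=xyx^2$ vanish when $x\mapsto a$.

3. Let $\varphi$ send each letter to a nonzero element of $W_\lambda$. Colour $s^-$ by 0 if $\varphi(s)$ begins with $a$, and by 1 otherwise. Colour $s^+$ by 1 if $\varphi(s)$ ends with $a$, and by 0 otherwise. Then $\varphi(u)\ne0$ exactly when the colouring is constant on each component of $\Gamma(u)$. If $x^+$ and $x^-$ are joined, then $\varphi(u)\neq0$ forces $\varphi(x)\neq a$, and so $\varphi(u)=\varphi(v)$ as in part 2.

If they are not joined, colour the component of $x^+$ by 1 and the rest by 0. The values $a$, $ab$, $b$, $ba$ realize all four pairs of colours, and $c$, $ca$ may replace $b$, $ba$. Let $s,s'$ be the second letters of $u,v$. The vertices $s^-$ and $s'^-$ have colour 1. So the colouring is realized by some $\varphi$ with $\varphi(x)=a$, $\varphi(s)\in\{b,ba\}$ and $\varphi(s')\in\{c,ca\}$. Then $\varphi(u)\ne\varphi(v)$.
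\end{proof}

Divide $\FF$ into twelve \emph{types}. The semigroups $B$ and $B^*$ form one type. So do all $W_\lambda(E)$, all $W_\rho(E)$, and all $K(G,U)$. Each of the remaining eight semigroups forms a type by itself.

\begin{lemma}\label{l9}
If $F,F'\in\FF$ have different types, then $F'\notin\Var(F)$.
\end{lemma}
\begin{proof}
Up to duality, we give identities of $F$ of which $F'$ violates at least one.
\begin{enumerate}
\item $N_3$ satisfies $xyz=t^3$, and no other member of $\FF$ does.
\item $N_2^1$ satisfies $xy=yx$ and $x^2=x^3$. The only other commutative member is $N_3$.
\item $B$ and $B^*$ satisfy $x^2=y^2$. This fails in $N_3$, and all other members have at least two idempotents.
\item $C_\lambda$ satisfies $x^2=x^3$, $x^2y^2=y^2x^2$, $xyx=x^2yx$ and $x^2yx^2=x^2y^2x^2$. The first fails in $N_3$, the second in items 5--7 of the list, the third in $B$, $B^*$, $C_\rho$, $K(G,U)$, and the fourth in $N_2^1$.
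\item For $n=|G|$, the semigroup $K(G,U)$ satisfies \eqref{1}, $x^2y^2=y^2x^2$ and $xyx=xy^{n+1}x$. These fail in item 1, in items 5--7 and in items 2--4 respectively.
\item $L_2^1$ satisfies $x^2=x$ and $xyx=xy$. The only other band in $\FF$ is $R_2^1$.
\item $P_\lambda$ satisfies $xyz=xy$. This fails in $L_2^1$, $R_2^1$, $P_\rho$, and in every semigroup with zero that has a nonzero product.
\item $W_\lambda(E)$ satisfies \eqref{1}, \eqref{2}, \eqref{4} and $x^2yx=xyx^2$ by Lemma \ref{l8}. The first fails in item 1 and the second in items 2--4. The identity \eqref{4} fails in $L_2^1$ (put $t=x=z=1$). It fails in $R_2^1$, $P_\rho$ and all $W_\rho(E')$ because they violate (R). The last identity fails in $P_\lambda$.\qedhere
\end{enumerate}
\end{proof}

\section{The proof of the main results}

\begin{proof}[Proof of Theorem \ref{t1}]
\textbf{Necessity.} Divisors of RS-semigroups are RS-semigroups, so we check that no member of $\FF$ is one. The semigroup $N_3$ violates \eqref{1w}. The pair $(1,a)$ is bad in $N_2^1$, the pair $(a,b)$ is bad in $B$, $B^*$, $C_\lambda$, $C_\rho$, and the pair $(a,g)$ with $g\in U$ is bad in $K(G,U)$. Condition (L) fails in $L_2^1$, in $P_\lambda$ (for $ab$ and $a^2$) and in $W_\lambda(E)$ (for $ab$ and $ac$). By Proposition \ref{p2}, these semigroups and their duals violate \eqref{3w}.

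\textbf{Sufficiency.} A semigroup with no divisor in $\FF$ is periodic and satisfies \eqref{1w} by Lemma \ref{l1}. It satisfies \eqref{2w} by Lemma \ref{l5}, and then \eqref{3w} by Lemma \ref{l3} and Proposition \ref{p2}.

\textbf{Minimality.} By what has just been proved, it suffices to show that no $F'\in\FF$ is a proper divisor of some $F\in\FF$. By Lemma \ref{l9}, $F$ and $F'$ would have the same type. Within each type other than that of $K(G,U)$, all members have the same order. So let $F=K(G,U)$. Its only bad pairs are $(a,g)$ with $g\in U$, and each of them generates $F$. Thus all proper subsemigroups of $F$ satisfy \eqref{2w}. All proper quotients satisfy \eqref{2w} too, since they identify $d$ with $0$ by Proposition \ref{p3}. But $F'$ violates \eqref{2w}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
\textbf{Necessity.} All the listed semigroups belong to $\FF$, so they are not RS-semigroups.

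\textbf{Sufficiency.} A variety which is not a Rees---Sushkevich variety contains a member of $\FF$, by Proposition \ref{p1} and Theorem \ref{t1}. By Lemma \ref{l7} and its dual, it contains one of the listed semigroups.

\textbf{Incomparability.} By Lemma \ref{l9}, we need only show that $D_m\notin\Var(D_n)$ for distinct squarefree $m,n$. If $m$ does not divide $n$, use \eqref{1}. Otherwise $k=n/m$ is greater than 1 and prime to $m$. Consider the identity $xy^kx=x^{n+1}y^kx$, which appears in \cite{Bak}. It holds in $D_n$, because no $k$th power generates $Z_n$. It fails in $D_m$, because every element of $Z_m$ is a $k$th power.

Finally, \eqref{1} holds in ten of the first eleven semigroups, and it holds in $D_m$ exactly when $m$ divides $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $V$ properly contain $RS_n$, and take $S\in V\setminus RS_n$. If $S$ is an RS-semigroup, then by Proposition \ref{p1} it has a subgroup $Z_q$ with $q\in Q_n$. If $S$ is not periodic or violates \eqref{1w}, then it has the divisor $N_3$. In the remaining case $S$ has a bad pair or violates (L) or (R), by Proposition \ref{p2}. Since $B_2\in V$, Lemmas \ref{l6} and \ref{l7} and their duals show that $V$ contains $B$, $W_\lambda$ or $W_\rho$. Thus $V$ contains one of the listed joins.

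It remains to show that the joins are pairwise incomparable. Let $F\neq F'$ be two of the listed semigroups. Put $m=np$ if $F'$ is a $p$-group, and $m=n$ if $F'$ is not a group. Choose an identity as follows.
\begin{center}
\begin{tabular}{c|l}
$F$ & identity\\ \hline
$N_3$ & \eqref{1} with $m$ in place of $n$\\
$B$ & \eqref{2} with $m$ in place of $n$\\
$W_\rho$ & \eqref{4} with $m$ in place of $n$\\
$W_\lambda$ & the dual of the preceding identity\\
$Z_q$ & $x^3=x^{m+3}$
\end{tabular}
\end{center}
The chosen identity fails in $F$; for the last row note that $q$ does not divide $m$. It holds in $RS_m$, which contains $RS_n$, and which contains $F'$ if $F'$ is a group. If $F'$ is $N_3$ or $B$, both sides vanish in $F'$. If $F'$ is $W_\lambda$ or $W_\rho$, the identity holds in $F'$ by Lemma \ref{l8} or its dual. Hence $F\notin RS_n\vee\Var(F')$.

Of the listed semigroups, exactly $B$, $W_\lambda$ and $W_\rho$ satisfy \eqref{1}. This gives the last assertion.
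\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
All the identities listed in parts 1--3 hold in $RS_n$. In parts 1 and 2, both sides of each identity vanish in $N_3$ and in $B$ respectively. In part 3 the identities hold in $W_\lambda$ by Lemma \ref{l8}, because the factors $r_is_i$ and $r_is_{i-1}$ of $w_k$ give a path from $x^+$ to $x^-$.

Conversely, let $u=v$ be a nontrivial identity of the join in question. Fix a deduction of it from \eqref{1}--\eqref{3}. All words in this deduction are similar.

1. Suppose that $u$ and $v$ are powers $x^i$ and $x^j$ of a letter. Then $i,j\ge3$ because of $N_3$, and $i\equiv j\pmod n$ because of $Z_n$. So $u=v$ follows from $x^3=x^{n+3}$, which is an instance of a listed identity. Otherwise no word of the deduction is the square of a letter. In a step between $pw^2r$ and $pw^{n+2}r$, therefore, either $p$ or $r$ is nonempty, or $|w|\geq2$. In the first case the step follows from one of the last two listed identities. In the second it follows from \eqref{2} multiplied on the right by $y$.

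2. Suppose that $u$ is similar to $xyx$, where $x,y$ are distinct letters. Then the two sides are $(xy)^ix$ and $(xy)^jx$. Here $i,j\ge2$ because of $B$, and $i\equiv j\pmod n$. So $u=v$ follows from \eqref{1}. Otherwise consider a step that uses \eqref{2} on a word $p\varphi(xyx)r$. If $p$ or $r$ is nonempty, use one of the first two displayed identities. If $\varphi(x)$ or $\varphi(y)$ has length at least 2, use the third, with the first letter of $\varphi(x)$ in the role of $x$. In the only remaining case $\varphi(x)$ and $\varphi(y)$ are the same letter, and \eqref{1} applies.

3. Let $S$ satisfy the listed identities. Every step $p\varphi(u')r\to p\varphi(v')r$ of our deduction with $p$ nonempty is valid in $S$. For the same reason $S$ satisfies $tu=tv$, where $t$ is a new letter.

Let $x$ be the first letter of $u$. If it occurs only once in $u$, then it occurs only once in every word of the deduction. On each side of \eqref{1}--\eqref{3} the first letter is repeated. So all steps have $p$ nonempty, and we are done.

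Suppose that $x$ is repeated in $u$, and hence in $v$. Let $u_1$ be the shortest nonempty prefix of $u$ which shares no letter with the rest of $u$, and define $v_1$ likewise. Fix values of the letters in $S$, and denote words and their values alike.

The element $u_1$ is regular. This is known \cite{Mash,Cyc}, and we recall the argument. By \eqref{1} and \eqref{2}, all elements of $sS^1s$ are regular. So the prefix of $u_1$ ending at the second occurrence of $x$ is regular. Let $p$ be a regular proper prefix of $u_1$, say $p=pwp$ with $w\in S$. Then $p=p_1sp_2$ for some letter $s$ which occurs again after $p$. Let $p'$ be the prefix of $u_1$ ending at this later occurrence. Then $p'=p_1(sp_2wp')$, so $p'$ is $\mathcal L$-related to $sp_2wp'\in sSs$ and is regular. By induction $u_1$ is regular, and so is $v_1$.

Thus there are idempotents $e\in u_1S$ and $f\in v_1S$ with $eu=u$ and $fv=v$. The identity $tu=tv$ gives $u=ev$ and $v=fu$. Put $g=(ef)^\omega$ and $g'=fg$. These are idempotents with
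\[
gg'=g,\qquad g'g=g',\qquad u=gu,\qquad v=g'u.
\]
It suffices to prove that $g=g'$.

If $u$ and $v$ have the same second letter $s$, then $g,g'\in xsS$. The substitution used for (L) in Proposition \ref{p2}, applied to \eqref{3} with $x\mapsto xt$, gives $g=g'$.

Otherwise Lemma \ref{l8} gives a simple path from $x^+$ to $x^-$ in $\Gamma(u)$, say of length $2k+1$. At most one edge joins $\Gamma(u_1)$ to the rest of $\Gamma(u)$, so the path lies in $\Gamma(u_1)$. Now $g\in(u_1S)^N$ for every $N$. Pick the factors corresponding to the successive edges of the path in successive copies of $u_1$, starting with the second copy. This assigns values to the new letters of $w_k$ so that $xw_k=g$. In \eqref{3} with $h\mapsto w_k$, give $z$ the value $g$ and give $y$ a value with $xy=g'$. We obtain $gg'=g'g$, that is, $g=g'$.

4. By Theorem \ref{t3} and duality, two kinds of covers remain.

\emph{The variety $RS_n\vee\Var(W_\lambda)$.} Suppose that it is defined by identities in at most $k$ letters, where $k\ge2$. Consider the following instance of \eqref{3}:
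\[
(xx_1^2\cdots x_k^2)^n\,xyx_k^2=xyx_k^2\,(xx_1^2\cdots x_k^2)^n.
\]
The common graph $\Gamma$ of its sides is a tree, in which $x^+$ and $x^-$ are at distance $2k+1$. By Lemma \ref{l8} the identity holds in the join.

In its deduction from the supposed basis, all words begin with $x$ and have the graph $\Gamma$. Some step $p\varphi(u)r\to p\varphi(v)r$ changes the second letter. Let $t$ be the common first letter of $u$ and $v$. Then $p$ is empty, $\varphi(t)=x$, and the second letters of $u$ and $v$ differ. By Lemma \ref{l8}, $t^+$ and $t^-$ are joined in $\Gamma(u)$, by a path of length at most $2k-1$. Send each vertex $s^-$ to $\alpha^-$ and each vertex $s^+$ to $\beta^+$, where $\alpha$ and $\beta$ are the first and the last letter of $\varphi(s)$. This maps edges of $\Gamma(u)$ to edges of $\Gamma$. So the distance between $x^+$ and $x^-$ in $\Gamma$ is at most $2k-1$, a contradiction.

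\emph{The variety $RS_n\vee\Var(Z_q)$.} Suppose that it is defined by identities in fewer than $k$ letters, where $k\geq2$. It satisfies
\[
(x_1^q\cdots x_k^q)^2=(x_1^q\cdots x_k^q)^{n+2}.
\]
The common graph $\Gamma$ of the two sides is a cycle of length $2k$. The factor $x_kx_1$ occurs once on the left and $n+1$ times on the right, and $q$ does not divide $n$. To reach a contradiction, we show that each step $p\varphi(u)r\to p\varphi(v)r$ of a deduction of this identity preserves, modulo $q$, the number of occurrences of every two-letter factor.

The words $u,v$ are similar, and each letter occurs in them equally often modulo $q$. So the occurrences inside $p$ and $r$, at their borders, and inside the images of single letters contribute equally modulo $q$. The other occurrences are at junctions between the images of two consecutive letters. For an edge $\varepsilon$ of $\Gamma$, let $\delta(\varepsilon)$ be the number of junctions of $\varphi(u)$ that give $\varepsilon$, minus the corresponding number for $\varphi(v)$, taken modulo $q$.

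The number of junctions of $\varphi(u)$ giving an edge at $x_i^+$ is the number of non-final positions of $u$ whose image ends with $x_i$. Modulo $q$ this number is the same for $v$. So the values of $\delta$ on the two edges at $x_i^+$ add up to zero, and the same holds at $x_i^-$. Since $u$ has fewer than $k$ letters, some $x_i$ is not the last letter of the image of any of them. Then $\delta$ vanishes on both edges at $x_i^+$. Going round the cycle, we find that $\delta$ vanishes on all edges, as required.
\end{proof}

\end{document}
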